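\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title{Sharp boundary regularity for well-posedness and particle approximation of reflected McKean-Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hinds, Sharma and Tretyakov proved that reflected McKean-Vlasov SDEs in bounded $C^3$ domains are well posed and that their particle approximations converge strongly with rate $N^{-1/2}$. We find the H\"older regularity of the boundary which this requires. If the diffusion coefficient is uniformly elliptic and H\"older continuous in time, both results hold in every bounded $C^{1,\gamma}$ domain with $\gamma>1/2$. No exterior sphere condition is needed. At $\gamma=1/2$ the particle system is still well posed, but the rate can fail. For every $\gamma<1/2$ and $d\ge3$ we construct a $C^{1,\gamma}$ domain in which even reflected Brownian motion has neither pathwise uniqueness nor a strong solution. This confirms a conjecture of Bass and Burdzy.

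\medskip
\noindent{\bf Keywords:} reflected mean-field diffusion, propagation of chaos, pathwise uniqueness, rough domains, harmonic coordinates.

\noindent{\bf AMS Classification:} 60H10 60J55 60J65 65C35.
\end{abstract}

\section{Introduction}

Reflected McKean-Vlasov stochastic differential equations (SDEs) describe large interacting populations under a state constraint, and they underlie particle methods for constrained sampling and optimization. The strong error of such a method is the distance between a particle and a copy of the limit driven by the same noise. In a non-convex domain the reflection can push these two processes apart, so the error depends on the regularity of the boundary.

Hinds, Sharma and Tretyakov \cite{HST}, extending work of Sznitman \cite{Sz}, proved well-posedness and the rate $N^{-1/2}$ in $L^4$ for bounded $C^3$ domains. Convex domains are treated in \cite{Adams}, and singular coefficients in \cite{Wang}. Like the classical theory \cite{LS,Saisho}, these papers rely on a uniform exterior sphere condition. The domains in \cite{WYZ} may be non-smooth, but the direction of reflection has to be $C^2$. None of these results covers normal reflection in a general $C^{1,\gamma}$ domain with $\gamma<1$.

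For such domains, Bass and Burdzy \cite{BB} proved pathwise uniqueness of reflected Brownian motion when $\gamma>1/2$ and $d\ge3$. They conjectured that it fails for $\gamma<1/2$, and supported this by a counterexample for a related SDE in a half-space. In the plane, uniqueness holds for every $\gamma>0$ \cite{BBC}. To our knowledge, both the conjecture and the case $\gamma=1/2$ have remained open.

Our contributions are as follows. In the first two items the diffusion coefficient may depend on the measure, and is uniformly elliptic and H\"older continuous in time.
\begin{itemize}
\item For $\gamma>1/2$, the mean-field SDE and the particle system are well posed (Section~\ref{sec:wp}), and the rate $N^{-1/2}$ holds in every $L^p$ (Section~\ref{sec:chaos}).
\item For $\gamma=1/2$, the particle system is still well posed (Theorem~\ref{thm:ps}). This includes reflected Brownian motion. However, the rate can fail, already in $L^2$ and in every dimension $d\ge2$ (Theorem~\ref{thm:rate}).
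\item For $\gamma<1/2$ and $d\ge3$, pathwise uniqueness and strong existence can both fail for reflected Brownian motion (Theorem~\ref{thm:non}).
\end{itemize}
Thus the rate holds in all bounded $C^{1,\gamma}$ domains if and only if $\gamma>1/2$. For $d\ge3$, reflected Brownian motion is pathwise unique in all of them if and only if $\gamma\ge1/2$. We also allow degenerate noise when $\gamma=1$, so that our statements contain those of \cite{HST}. That case is close to \cite{LS,HST}, and it is sharp too (Section~\ref{sec:deg}). We do not settle well-posedness of the general mean-field SDE at $\gamma=1/2$, or for $\gamma<1/2$ in the plane.

The positive results combine the harmonic coordinates of \cite{BB} with Zvonkin's method \cite{Zv}, a Neumann version of which is used in smoother domains in \cite{Wang}. The counterexample follows \cite[Section~4]{BB} in using a lacunary series to make the difference of two solutions resemble a time-changed planar Brownian motion. A similar separation occurs in rough stochastic flows \cite{LR}. The new step is to produce this effect by the shape of the boundary alone, using two families of ridges with nearly parallel directions.

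\section{Reflected McKean-Vlasov SDEs in $C^{1,\gamma}$ domains}\label{sec:setup}

Fix $T>0$, $d\ge2$ and a bounded $C^{1,\gamma}$ domain $G\subset\R^d$, $0<\gamma\le1$. Let $\nu$ be the inward unit normal and $\delta(x)=\operatorname{dist}(x,\partial G)$. Positive constants $c,C$ may change from line to line, and $\asymp$ means comparability up to such constants.

A \emph{reflected It\^o process} is a continuous adapted $\bar G$-valued process with
\[
dX_t=b^X_t\,dt+\sigma^X_t\,dW_t+\nu(X_t)\,dL^X_t .
\]
Here $W$ is a $d$-dimensional Wiener process, $b^X$ and $\sigma^X$ are bounded and progressively measurable, and $L^X$ is continuous, non-decreasing, starts from $0$ and grows only when $X\in\partial G$. We call the process, or its diffusion coefficient, \emph{elliptic} if $\sigma^X(\sigma^X)^\top\ge\lambda_0I$ for a constant $\lambda_0>0$.

Let $\mathcal L_{X_t}$ be the law of $X_t$ and $\hat\mu_{\mathbf x}$ the empirical measure of $\mathbf x=(x^1,\dots,x^N)$. The mean-field SDE and the particle system are
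\begin{align}
dX_t&=b(t,X_t,\mathcal L_{X_t})dt+\sigma(t,X_t,\mathcal L_{X_t})dW_t+\nu(X_t)dL_t,\label{mv}\\
dX^{i,N}_t&=b(t,X^{i,N}_t,\hat\mu_{\bX^N_t})dt+\sigma(t,X^{i,N}_t,\hat\mu_{\bX^N_t})dW^i_t+\nu(X^{i,N}_t)dL^{i,N}_t,\label{ps}
\end{align}
where $W^1,\dots,W^N$ are independent. A solution is \emph{strong} if it is adapted to the completed filtration of the initial data and the noise. Uniqueness means pathwise uniqueness.

Write $x=(\hat x,x_d)$. In suitable local coordinates $G=\{x_d>h(\hat x)\}$ with $|\nabla h|\le1/2$, and $\nu\,dL=n\,dK$ with $n=(-\nabla h,1)$.

\begin{lemma}\label{lem:osc}
If $X=w+\int n(X)dK$ is a reflected path which stays in such a chart during $[s,t]$, then
\begin{equation}\label{osc}
K_t-K_s\le2\osc_{[s,t]}w,\qquad \osc_{[s,t]}X\le4\osc_{[s,t]}w .
\end{equation}
Every reflected It\^o process satisfies, for $p\ge1$,
\begin{equation}\label{mom}
\E(|X_t-X_s|^p\mid\mathcal F_s)\le C(t-s)^{p/2},\qquad \E(L^X_t-L^X_s\mid\mathcal F_s)\le C(t-s)^{1/2},
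\end{equation}
where $C$ depends only on $G,T,p$ and the bounds on the coefficients.
\end{lemma}

\begin{proof}
The increments between two times at which $X$ is on the boundary obey
\[
\Delta K+\Delta w_d=\Delta X_d\le\tfrac12|\Delta\hat X|\le\tfrac12|\Delta\hat w|+\tfrac14\Delta K .
\]
This gives \eqref{osc}, even if $w$ has jumps. If $w$ is continuous and $\osc w$ is small, \eqref{osc} prevents $X$ from leaving a chart around $X_s$. Since $G$ is bounded, $\osc X\le C\osc w$ in all cases, and the first bound in \eqref{mom} follows. For the second, apply It\^o's formula to a function $g\in C^\infty(\R^d)$ with $\partial_\nu g\ge1$ on $\partial G$, obtained by mollifying a defining function of $G$.
\end{proof}

Weak existence follows in the usual way for the particle system, and for the equation with a prescribed flow of measures, when the coefficients are continuous and Lipschitz in space. Approximate $G$ from inside, in the $C^1$ sense, by smooth domains, where strong solutions exist \cite{LS,Saisho}. The solutions and their local times are tight by \eqref{osc}. The normals converge uniformly, so every limit solves the equation in $G$. The same construction gives two solutions with prescribed starting points and a common Wiener process. By the Yamada--Watanabe theorem, uniqueness then implies strong existence.

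\section{Well-posedness}\label{sec:wp}

We first treat the mean-field SDE by means of a stability estimate, then prove that estimate, and finally turn to the particle system.

\subsection{Well-posedness of the mean-field SDE}

\begin{assumption}\label{as:lip}
The coefficients $b$ and $\sigma$ are continuous in $t$. For some $q\in[2,\infty)$ they are Lipschitz in $(x,\mu)$, uniformly in $t$, with respect to the Euclidean distance and the Wasserstein distance $\W_q$.
\end{assumption}

\begin{assumption}\label{as:ell}
Either $\gamma=1$, or $\sigma$ is elliptic and H\"older continuous in $t$, with some positive exponent, uniformly in $(x,\mu)$.
\end{assumption}

\begin{theorem}\label{thm:mv}
Let $\gamma>1/2$ and let Assumptions~\ref{as:lip} and~\ref{as:ell} hold. Then \eqref{mv} has a unique strong solution for every initial condition in $\bar G$.
\end{theorem}

\begin{lemma}\label{lem:stab}
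Let $X,Y$ be reflected It\^o processes with the same Wiener process and $X_0=Y_0$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\gamma=1$;
\item[(ii)] $1/2<\gamma<1$, $Y$ is elliptic, and $\sigma^X_t=\bar\sigma(t,X_t)$, where $\bar\sigma$ is deterministic, elliptic, Lipschitz in $x$ and H\"older in $t$.
\end{itemize}
Put $e=|b^X-b^Y|+|\sigma^X-\sigma^Y|$. Then for $p\ge2$ and $t\le T$,
\[
\E\sup_{s\le t}|X_s-Y_s|^p\le C\int_0^t\E e_s^p\,ds,
\]
where $C$ depends only on $G,T,p$ and the constants in the hypotheses.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mv}]
By \eqref{mom}, the marginals of any reflected It\^o process with coefficients bounded by $\sup|b|$ and $\sup|\sigma|$ satisfy $\W_q(\mu_t,\mu_s)\le C_*|t-s|^{1/2}$, with a fixed $C_*$. The set $\mathcal M$ of flows with this property is complete for $\sup_t\W_q$. For $\mu\in\mathcal M$ consider \eqref{mv} with $\mu_t$ in place of $\mathcal L_{X_t}$. Lemma~\ref{lem:stab} applies to its solutions, with a constant independent of $\mu$. By Gronwall's lemma this equation has a unique strong solution $X^\mu$, and
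\[
\W_q^q(\mathcal L_{X^\mu_t},\mathcal L_{X^{\mu'}_t})\le\E|X^\mu_t-X^{\mu'}_t|^q\le C\int_0^t\W_q^q(\mu_s,\mu'_s)\,ds .
\]
Hence an iterate of $\mu\mapsto(\mathcal L_{X^\mu_t})_t$ is a contraction of $\mathcal M$. The unique fixed point gives the unique solution.
\end{proof}

\subsection{Proof of the stability estimate}

Let $\gamma<1$. For $x,y\in\partial G$ we have $|\nu(x)\cdot(y-x)|\le C|x-y|^{1+\gamma}$. Whitney's extension theorem \cite[Chapter~VI]{Stein} therefore gives $C^{1,\gamma}$ maps $\rho:\R^d\to\R$ and $\varphi:\R^d\to\R^d$ with
\[
\rho=0,\quad\nabla\rho=\nu,\quad\varphi(x)=x,\quad D\varphi=I-\nu\nu^\top\qquad\text{on }\partial G,
\]
and $|D^2\rho|\le C\delta^{\gamma-1}$ off $\partial G$. After changing $\rho$ on a compact subset of $G$, we have $\rho\asymp\delta$ on $\bar G$.

\begin{lemma}\label{lem:occ}
Let $0<\gamma<1$ and let $X$ be an elliptic reflected It\^o process. For $0<\theta<1$, small $\eps>0$ and all $s\le t\le T$,
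\begin{align}
\E\Big(\int_s^t\delta(X_u)^{-\theta}du\Bigm|\mathcal F_s\Big)&\le C(t-s)^{1/2},\label{occ1}\\
\int_s^t\frac{du}{\delta(X_u)+\eps}&\le C\log(1/\eps)(L^X_t-L^X_s)+\Xi_\eps,\label{occ2}
\end{align}
where $\Xi_\eps\ge0$ does not depend on $s,t$ and $\sup_\eps\E\Xi_\eps<\infty$.
\end{lemma}

\begin{proof}
Mollify $\rho$ at scale $\eps$ and add a large multiple of $\eps$. The result $\rho_\eps$ satisfies $\rho_\eps\asymp\delta+\eps$ and $|D^2\rho_\eps|\le C\rho_\eps^{\gamma-1}$ on $\bar G$. Also $\partial_\nu\rho_\eps>0$, and $|\nabla\rho_\eps|\ge1/2$ in a fixed neighbourhood of $\partial G$. The drift of $\rho_\eps(X)^{2-\theta}$ is thus at least
\[
c|\nabla\rho_\eps|^2\rho_\eps^{-\theta}-C\rho_\eps^{\gamma-\theta}\ge c\rho_\eps^{-\theta}-C,
\]
and its local time term is non-negative. The functions $\rho_\eps^{2-\theta}$ are uniformly Lipschitz, so \eqref{mom} gives \eqref{occ1} as $\eps\to0$.

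Likewise, the bounded process $(\rho_\eps\log\rho_\eps)(X)$ has drift at least $c/\rho_\eps-C$. Its local time term is at least $-C\log(1/\eps)dL^X$. Its diffusion coefficient is at most $C\delta(X)^{-1/4}$, so its martingale part is bounded in $L^2$ by \eqref{occ1}. Doob's inequality gives \eqref{occ2}.
\end{proof}

We next construct coordinates in which the reflection cannot increase distances. For the particle system they must depend on an extra variable $\zeta$ in a flat torus $\mathbb T^m$, $m\ge0$. Put
\[
\Omega=G\times\mathbb T^m,\quad Q=(t_1-1,t_1)\times\Omega,\quad Q_r=Q\cap\{\delta(x)>r,\ t_1-t>r^2\}.
\]
Let $|\cdot|_{\beta;Q}$ be the parabolic H\"older norm of $C^{\beta/2,\beta}(Q)$, and for $0<\alpha<\gamma$ let
\[
\|f\|_*=\sup_{0<r<1}\big(r^{1-\gamma}\sup\nolimits_{Q_r}|f|+r^{1-\gamma+\alpha}|f|_{\alpha;Q_r}\big).
\]
We use the following case of Lieberman's intermediate Schauder theory (\cite{L86}; see also \cite[Chapters~IV and~V]{L96}).

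\smallskip\noindent
\emph{Let $a\ge\lambda_0I$ be a symmetric matrix field with $|a|_{\alpha;Q}<\infty$, and let $B$ be either the identity or $\partial_\nu$. Let $\|f\|_*<\infty$, and let $u^0\in C^{1,\gamma}(\bar\Omega)$ satisfy $Bu^0=0$ on $\partial\Omega$. Then the problem
\[
\partial_tu+\tfrac12\tr(aD^2u)=f\ \text{ in }Q,\qquad Bu=0\ \text{ on }\partial\Omega,\qquad u(t_1)=u^0
\]
has a unique solution for which the left side of
\begin{equation}\label{schauder}
|u|_{1+\gamma;Q}+\|D^2u\|_*\le C(\|f\|_*+\|u^0\|_{C^{1,\gamma}})
\end{equation}
is finite. The estimate holds with $C$ depending only on $\Omega,\alpha,\gamma,\lambda_0$ and $|a|_{\alpha;Q}$.}

\smallskip\noindent
The references concern bounded Euclidean domains, and allow first-order terms and $C^\gamma$ oblique directions. They cover $\Omega$ because $\R^d\times\mathbb T^m$ is diffeomorphic to an open subset of $\R^{d+m}$.

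\begin{lemma}\label{lem:U}
Let $1/2\le\gamma<1$. Let $a\ge\lambda_0I$ on $[0,T]\times\bar\Omega$ be symmetric, Lipschitz in space and H\"older in time. There are $t_*,C>0$, depending only on $\Omega$ and the bounds on $a$, such that on each time interval of length at most $t_*$ there is a map $U=(u,v)$, with values in $\R^{2d}\times\R$, satisfying
\[
\partial_tU+\tfrac12\tr(aD^2U)=0,\qquad|DU|\le C,\qquad|D^2U|\le C\delta^{\gamma-1}.
\]
Here $D$ acts on $(x,\zeta)$. Moreover, for fixed $(t,\zeta)$, all $x,y\in\bar G$ and $r=|x-y|$,
\begin{gather}
r/C\le|U(x)-U(y)|\le Cr,\qquad|DU(x)-DU(y)|\le Cr(\delta(x)+r)^{\gamma-1},\label{U1}\\
(U(x)-U(y))\cdot\partial_\nu U(x)\le0\quad\text{if }x\in\partial G,\label{U2}\\
|D_\zeta U(x)-D_\zeta U(y)|\le Cr.\label{U3}
\end{gather}
\end{lemma}

\begin{proof}
Let $u^0=(\varphi,\rho^2x)$ and $v^0=\rho$. Then $\partial_\nu u^0=0$ and $v^0=0$ on $\partial G$. The map $U^0=(u^0,v^0)$ and its differential are injective on $\bar G$: use $(\rho^2x,\rho)$ in $G$ and $(\varphi,\rho)$ on $\partial G$. So $U^0$ is bi-Lipschitz.

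Extend $a$ constantly in time outside $[0,T]$. For the interval $[t_0,t_0+t_*]$ take $t_1=t_0+2t_*$ and $f=0$. Solve the Neumann problem with data $u^0$ and the Dirichlet problem with data $v^0$. By \eqref{schauder}, $|DU-DU^0|\le Ct_*^{\gamma/2}$. The intrinsic and Euclidean distances in $G$ are comparable, so $U$ is bi-Lipschitz in $x$ if $t_*$ is small. The bounds on $DU$ and $D^2U$ come from \eqref{schauder}. The second part of \eqref{U1} follows from the bound on $D^2U$ when $r\le\delta(x)/2$, and from the H\"older continuity of $DU$ otherwise.

By the maximum principle $v\ge0$, so $\partial_\nu v\ge0$. The left side of \eqref{U2} equals $-v(y)\partial_\nu v(x)$, which proves \eqref{U2}.

Let $\Delta_k$ be the difference operator in $\zeta$ with step $k$. Then $\Delta_kU$ solves the same problems with zero terminal data and $f=-\frac12\tr(\Delta_ka\,D^2U(t,x,\zeta+k))$. If $\alpha$ is small, interpolation gives $|\Delta_ka|_{\alpha;Q}\le C|k|^{3/4}$. Hence $|\Delta_kU|_{1+\gamma;Q}\le C|k|^{3/4}$, and so $|\Delta_k^2D_xU|\le C|k|^{3/4+\gamma}$. A bounded function whose second differences have order greater than one is Lipschitz, by Marchaud's inequality. Thus $|D_x\Delta_kU|\le C|k|$, which gives \eqref{U3}.
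\end{proof}

It\^o's formula is valid for $U$ when its $x$-argument is an elliptic reflected It\^o process. Indeed, with $g$ as in the proof of Lemma~\ref{lem:osc}, we have $\delta(x+\eps\nabla g(x))\ge c(\delta(x)+\eps)$. Apply the formula to $U(t,x+\eps\nabla g(x),\zeta)$ and let $\eps\to0$, using \eqref{occ1} for domination.

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
We work on a short interval $[s_0,s_1]$. In case (ii) take $U$ from Lemma~\ref{lem:U} with $m=0$ and $a=\bar\sigma\bar\sigma^\top$. Set
\[
Z=U(t,X)-U(t,Y),\qquad w=\delta(X)^{\gamma-1}+\delta(Y)^{\gamma-1},\qquad dA=w^2dt .
\]
Note that $w\ge c$. The diffusion coefficient of $Z$ is bounded by $C(w|Z|+e)$. Its drift is
\[
DU(X)b^X-DU(Y)b^Y-\tfrac12\tr\big[(\sigma^Y(\sigma^Y)^\top-a(t,Y))D^2U(Y)\big],
\]
which is bounded by $Cw(|Z|+e)$. By \eqref{U2} the local times do not increase $|Z|$. It\^o's formula and Young's inequality give a local martingale $M$ such that
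\begin{equation}\label{Zp}
d|Z|^p\le C\,dH+dM,\qquad d\langle M\rangle\le C|Z|^pdH,\qquad dH=|Z|^pdA+e^pdt .
\end{equation}
In case (i), $(x-y)\cdot\nu(x)\le C|x-y|^2$ for $x\in\partial G$ and $y\in\bar G$. So \eqref{Zp} holds with $Z=X-Y$ and $A_t=t+L^X_t+L^Y_t$.

In both cases $\E(A_{s_1}-A_s\mid\mathcal F_s)\le C(s_1-s)^{1/2}$, by \eqref{occ1} with $\theta=2-2\gamma<1$ or by \eqref{mom}. Let $S_t=\sup_{s_0\le s\le t}|Z_s|^p$. Integrating by parts and conditioning, as in Garsia's lemma, we get
\[
\E\int_{s_0}^{s_1}S\,dA=\E\Big[S_{s_0}(A_{s_1}-A_{s_0})+\int_{s_0}^{s_1}(A_{s_1}-A_s)\,dS_s\Big]\le C(s_1-s_0)^{1/2}\E S_{s_1}.
\]
By the Burkholder--Davis--Gundy inequality, $\E\sup|M-M_{s_0}|\le\frac12\E S_{s_1}+C\E(H_{s_1}-H_{s_0})$. If $s_1-s_0$ is below a fixed constant, we can absorb the terms containing $\E S_{s_1}$ and obtain
\[
\E S_{s_1}\le C\E|Z_{s_0}|^p+C\int_{s_0}^{s_1}\E e_s^p\,ds .
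\]
Since $|Z|\asymp|X-Y|$, a bounded number of such steps proves the lemma.
\end{proof}

\subsection{Well-posedness of the particle system}

The diffusion coefficient of one particle depends on the others, so Lemma~\ref{lem:stab}(ii) does not give uniqueness. We treat the other particles as the variable $\zeta$. The argument also reaches the endpoint $\gamma=1/2$.

\begin{theorem}\label{thm:ps}
Let $\gamma\ge1/2$ and let Assumptions~\ref{as:lip} and~\ref{as:ell} hold. Then \eqref{ps} has a unique strong solution for every $N\ge1$ and every initial condition in $\bar G^N$.
\end{theorem}

\begin{proof}
Let $\bX,\bY$ be two solutions with the same data. If $\gamma=1$, apply Lemma~\ref{lem:stab} to each component and use Gronwall's lemma. Otherwise we may assume $\gamma=1/2$. Constants may now depend on $N$.

Let $a(t,\mathbf x)$ be the block-diagonal diffusion matrix of the system. For each $i$, regard the variables other than $x^i$ as a point of a large torus. Extend $a$ with the same modulus of continuity, and project its values onto the convex set $\{a\ge\lambda_0I\}$. Lemma~\ref{lem:U} gives a map $U^i$ on a short time interval. Let $\bX^{(i)}$ be $\bX$ with $X^i$ replaced by $Y^i$, and put
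\[
Z^i=U^i(t,\bX)-U^i(t,\bX^{(i)}),\qquad r_i=|X^i-Y^i|,\qquad R=\sum_i|Z^i|^2\asymp\sum_ir_i^2 .
\]
The diffusion coefficient of $Z^i$ is bounded by $CR^{1/2}+Cr_i(\delta(X^i)+r_i)^{-1/2}$. The diffusion matrix of $\bX^{(i)}$ differs from $a(t,\bX^{(i)})$ by $O(R^{1/2})$. So the drift of $Z^i$ obeys the same bound with the extra term $CR^{1/2}\delta(Y^i)^{-1/2}$. By \eqref{U2}, the local times of $X^i$ and $Y^i$ do not increase $|Z^i|^2$. By \eqref{U3}, that of $X^j$, $j\ne i$, contributes at most $Cr_i^2dL^{X^j}$.

Put $\Lambda=\sum_jL^{X^j}$. Since $r^2/(\delta+r)\le2(r^2+\eps^2)/(\delta+\eps)$, we obtain $dR\le(R+\eps^2)dA^\eps+dM$, where $M$ is a local martingale and
\[
dA^\eps=C\sum_i\Big(\frac1{\delta(X^i)+\eps}+\delta(Y^i)^{-1/2}\Big)dt+C\,d\Lambda .
\]
By Lemma~\ref{lem:occ}, $A^\eps_t-A^\eps_s\le C_1\log(1/\eps)(\Lambda_t-\Lambda_s)+\Xi_\eps$, with $\Xi_\eps$ bounded in $L^1$.

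Suppose $R_\tau=0$ at a stopping time $\tau$. Let $\tau'$ be the time at which $\Lambda-\Lambda_\tau$ reaches $1/C_1$, or the end of the interval if that comes first. The process $e^{-(A^\eps-A^\eps_\tau)}(R+\eps^2)$ is a supermartingale after $\tau$. Hence $\E[e^{-\Xi_\eps}R_s]\le\eps$ for every stopping time $s\in[\tau,\tau']$. Letting $\eps\to0$ gives $R=0$ on $[\tau,\tau']$. Since $\Lambda_T<\infty$, repeating this step covers $[0,T]$.
\end{proof}

\section{Convergence of the particle system to the mean-field limit}\label{sec:chaos}

Let $X^{i,N}_0=X^i_0$ be i.i.d., and let $X^i$ solve \eqref{mv} with the Wiener process $W^i$. We keep the condition on the interaction used in \cite[Assumption~4.1]{HST}. It implies Assumption~\ref{as:lip}.

\begin{assumption}\label{as:int}
The coefficients are continuous in $t$. There is a continuous $\phi:[0,T]\times\bar G\times\bar G\to\R^J$, uniformly Lipschitz in its last variable, such that
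\[
|(b,\sigma)(t,x,\mu)-(b,\sigma)(t,y,\mu')|\le C|x-y|+C\Big|\int\phi(t,x,z)(\mu-\mu')(dz)\Big| .
\]
\end{assumption}

\begin{theorem}\label{thm:chaos}
Let $\gamma>1/2$ and let Assumptions~\ref{as:ell} and~\ref{as:int} hold. For every $p\ge2$ there is $C$, independent of $N$, such that
\[
\max_{i\le N}\Big(\E\sup_{t\le T}|X^{i,N}_t-X^i_t|^p\Big)^{1/p}\le\frac{C}{\sqrt N}.
\]
\end{theorem}

\begin{proof}
Write $\mu_t=\mathcal L_{X^i_t}$. By \eqref{mom}, Lemma~\ref{lem:stab} applies with $X=X^i$, $Y=X^{i,N}$ and $\bar\sigma(t,x)=\sigma(t,x,\mu_t)$, and its constant does not depend on $N$. Assumption~\ref{as:int} gives
\begin{align*}
e_t\le{}&C|X^{i,N}_t-X^i_t|+\frac CN\sum_j|X^{j,N}_t-X^j_t|\\
&+\frac CN\Big|\sum_j\Big(\phi(t,X^i_t,X^j_t)-\int\phi(t,X^i_t,z)\mu_t(dz)\Big)\Big| .
\end{align*}
The terms of the last sum are bounded. Given $X^i_t$, those with $j\ne i$ are independent and centred. By the Marcinkiewicz--Zygmund inequality, the second line has $p$-th moment at most $CN^{-p/2}$. So $y(t)=\max_i\E\sup_{s\le t}|X^{i,N}_s-X^i_s|^p$ satisfies $y(t)\le C\int_0^ty\,ds+CN^{-p/2}$, and Gronwall's lemma completes the proof.
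\end{proof}

In particular, the rate holds for the mean-field Langevin dynamics of \cite{HST}, with Lipschitz forces, whenever $\gamma>1/2$. For the consensus-based models of \cite{HST}, whose noise is degenerate, it holds when $\gamma=1$.

\section{Sharpness of the boundary regularity}

The two main examples are built in a domain $D=\{x_d>h(\hat x)\}$, where $h\in C^{1,\gamma}$ is bounded and $\kappa_0=\sup|\nabla h|\le1/2$. By a \emph{pair} we mean two solutions $(X,K)$ and $(X',K')$ of
\begin{equation}\label{rbm}
dX=dW+n(X)\,dK
\end{equation}
with the same filtration and the same $W$. As in Section~\ref{sec:setup}, pairs exist from any two starting points. It\^o's formula applies to harmonic functions in $C^1(\bar D)$, as one sees by translating them slightly in the direction $e_d$. The following invariance is of the kind used for lip domains in \cite{BBC}.

\begin{lemma}\label{lem:cone}
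If a pair satisfies
\begin{equation}\label{cone}
|X'_d-X_d|\le\kappa_0|\hat X'-\hat X|
\end{equation}
at time $0$, then it does so at all times.
\end{lemma}

\begin{proof}
While $\Theta=X'_d-X_d-\kappa_0|\hat X'-\hat X|$ is positive, $X'$ is not on the boundary. Then $d\Theta\le(\kappa_0^2-1)dK\le0$. So $\Theta$ never becomes positive, and the same holds with $X$ and $X'$ exchanged.
\end{proof}

\subsection{Loss of well-posedness for $\gamma<1/2$}

\begin{theorem}\label{thm:non}
Let $d\ge3$, $0<\gamma<1/2$ and $T>0$. There are a bounded $C^{1,\gamma}$ domain $G\subset\R^d$ and $x_0\in G$ such that, on $[0,T]$, the equation
\[
X_t=x_0+W_t+\int_0^t\nu(X_s)\,dL_s
\]
has two different solutions with the same filtration and Wiener process, and has no strong solution.
\end{theorem}

We first take $d=3$. Put $\theta=1-2\gamma$ and $V(Z)=|Z|^\theta$ for $Z\in\R^2$. Given linearly independent unit vectors $\xi_1,\xi_2\in\R^2$ and a small $\kappa>0$, define
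\begin{align*}
h(\hat x)&=\kappa\sum_{j=1}^2\sum_{k\ge0}2^{-k(1+\gamma)}\cos(2^k\xi_j\cdot\hat x),\\
\Phi_j(\hat x,y)&=\sum_{k\ge0}2^{-k(1+\gamma)}\sin(2^k\xi_j\cdot\hat x)e^{-2^ky},\qquad y\ge0,\\
F(p)&=4\sum_{k\ge0}2^{-k(1+2\gamma)}\sin^2(2^{k-1}p).
\end{align*}
The functions $h$ and $\Phi_j$ are $C^{1,\gamma}$ and periodic in $\hat x$, the $\Phi_j$ are harmonic, and
\begin{equation}\label{gradh}
\nabla h=\kappa\sum\nolimits_j\xi_j\,\partial_y\Phi_j(\cdot,0).
\end{equation}

In harmonic coordinates, the difference of a pair will be a planar martingale. We will show that its covariance per unit of local time is close to $\kappa^2$ times the diagonal matrix with entries $F(\xi_j\cdot z)$, where $z$ is the horizontal separation. If $\xi_1$ and $\xi_2$ are nearly parallel, this matrix is close enough to a scalar one to make $V$ increase on average.

\begin{lemma}\label{lem:dir}
The vectors $\xi_1,\xi_2$ can be chosen so that, for $0<|Z|\le1/2$ and $z=Z_1\xi_1+Z_2\xi_2$,
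\[
\sum\nolimits_jF(\xi_j\cdot z)\,\partial_{jj}V(Z)\ge c>0 .
\]
\end{lemma}

\begin{proof}
For $|p|\le1$ we have $F(p)\ge c_1|p|^{1+2\gamma}$, from a term with $1\le2^k|p|\le2$. Splitting the differentiated series at that term gives $|F'(p)|\le C_1|p|^{2\gamma}$. Both constants depend only on $\gamma$.

Let $\beta=\xi_1\cdot\xi_2\in(0,1)$, $p_j=\xi_j\cdot z$, $F_j=F(p_j)$ and $\bar p=\max|p_j|\le1$. The sum in the lemma equals
\[
\theta|Z|^{\theta-2}\Big[\frac\theta2(F_1+F_2)-\Big(1-\frac\theta2\Big)(F_1-F_2)\frac{Z_1^2-Z_2^2}{|Z|^2}\Big].
\]
Since $p_1\pm p_2=(1\pm\beta)(Z_1\pm Z_2)$, we have
\[
|F_1-F_2||Z_1^2-Z_2^2|\le C_1\bar p^{2\gamma}(1-\beta)|Z_1-Z_2|^2|Z_1+Z_2|\le4C_1(1-\beta)\bar p^{1+2\gamma}|Z|^2 .
\]
Fix $\beta<1$ with $4C_1(1-\beta)\le\theta c_1/4$. The bracket is then at least $\theta c_1\bar p^{1+2\gamma}/4$. Finally, $\bar p\ge(1-\beta)|Z|/\sqrt2$ and $1+2\gamma=2-\theta$.
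\end{proof}

We fix these vectors. In the rest of this subsection, $c$ and $C$ depend only on $\gamma,\xi_1,\xi_2$. Define linear functions $\ell_j$ by $\hat x=\ell_1(x)\xi_1+\ell_2(x)\xi_2$. Given $Z^0\in\R^2$ with $r=|Z^0|\in(0,1/2]$, write
\begin{equation}\label{mj}
z=Z^0_1\xi_1+Z^0_2\xi_2,\qquad m_j(\hat x,y)=\nabla\Phi_j(\hat x+z,y)-\nabla\Phi_j(\hat x,y).
\end{equation}

\begin{lemma}\label{lem:harm}
For small $\kappa$ there are harmonic functions $u_1,u_2,v\in C^1(\bar D)$ such that $n\cdot\nabla u_j=0$ and $v=0$ on $\partial D$, and
\begin{equation}\label{close}
|\nabla u_j-\nabla\ell_j|+|\nabla v-e_3|\le C\kappa .
\end{equation}
Put $u=(u_1,u_2)$ and $P(x)=(\hat x,v(x))$. Let $\kappa\le\eps\le1/2$. Suppose that $x,x'\in\bar D$ satisfy \eqref{cone} and $|u(x')-u(x)-Z^0|\le\eps r$. Then $M_j=\kappa^{-1}(\nabla u_j(x')-\nabla u_j(x))$ satisfies
\begin{align}
|M_j|+|m_j(P(x))|&\le C\min\{r^\gamma,\ r\,v(x)^{\gamma-1}e^{-cv(x)}\},\label{M1}\\
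|M_j-m_j(P(x))|&\le C(\eps r)^\gamma.\label{M2}
\end{align}
\end{lemma}

\begin{proof}
Let $\Gamma(\hat x,y)=(\hat x,y+\vartheta(y)h(\hat x))$, where $\vartheta$ is smooth, $\vartheta(0)=1$ and $\vartheta=0$ on $[1,\infty)$. This map takes the upper half-space onto $D$. It turns Laplace's equation into $\operatorname{div}(A\nabla\,\cdot)=0$, with $\|A-I\|_{C^\gamma}\le C\kappa$ and $A=I$ for $y\ge1$. We work modulo the period lattice. By Green's formula and \eqref{gradh},
\[
\int(A\nabla\ell_j+\kappa\nabla\Phi_j)\cdot\nabla\psi=0
\]
for all test functions $\psi$, including those which do not vanish at $y=0$. We may therefore set $u_j\circ\Gamma=\ell_j+\kappa\Phi_j+w_j$ and $v\circ\Gamma=y+w_0$, where
\[
\int A\nabla w_j\cdot\nabla\psi=\int f_j\cdot\nabla\psi,\qquad f_0=(I-A)e_3,\quad f_j=\kappa(I-A)\nabla\Phi_j\ \ (j=1,2).
\]
For $j=0$, both $w_0$ and $\psi$ are required to vanish at $y=0$. The Lax--Milgram theorem gives solutions with $\|\nabla w_j\|_{L^2}\le C\|f_j\|_{L^2}$. The local Schauder estimates for the Dirichlet and conormal problems (\cite[Section~8.11]{GT}, \cite[Chapter~5]{L13}) bound $\|\nabla w_j\|_{C^\gamma}$ by $C(\|\nabla w_j\|_{L^2}+\|f_j\|_{C^\gamma})$. This is $O(\kappa)$ for $j=0$ and $O(\kappa^2)$ for $j=1,2$. We obtain \eqref{close} and
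\begin{equation}\label{second}
\|\nabla u_j-\nabla\ell_j-\kappa(\nabla\Phi_j)\circ\Gamma^{-1}\|_{C^\gamma(\bar D)}\le C\kappa^2 .
\end{equation}

Under \eqref{cone}, the bound \eqref{close} gives $|x'-x|\asymp|u(x')-u(x)|$ and
\begin{equation}\label{shift}
\Gamma^{-1}x'-\Gamma^{-1}x=(z,0)+O(\eps r).
\end{equation}
The functions $\nabla\Phi_j$ and $\kappa^{-1}(\nabla u_j-\nabla\ell_j)$ are harmonic, periodic and bounded in $C^\gamma$. Their gradients at distance $y$ from the boundary are therefore at most $Cy^{\gamma-1}e^{-cy}$. This follows from interior estimates for bounded $y$ and from Fourier series for large $y$. Since $v$ is comparable to that distance, \eqref{M1} follows.

By \eqref{second} and \eqref{shift}, $M_j=m_j(\Gamma^{-1}x)+O((\eps r)^\gamma)$. If $\Gamma^{-1}x=(\hat x,y)$, then $|v(x)-y|\le C\kappa y$. Also $|\partial_ym_j|\le Cr^\gamma/y$, because $m_j$ is harmonic and bounded by $Cr^\gamma$. Replacing $\Gamma^{-1}x$ by $P(x)$ thus costs $C\kappa r^\gamma$, which proves \eqref{M2}.
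\end{proof}

Next we average the fast oscillations along one solution.

\begin{lemma}\label{lem:avg}
Let $X$ solve \eqref{rbm}, let $\tau$ be a bounded stopping time, and let $\omega\ge0$ be bounded and continuous. Then
\begin{gather}
\E\int_0^\tau\omega(v(X))\,dt\le C\,\E K_\tau\int_0^\infty\omega\,dy+C\int_0^\infty y\,\omega\,dy,\label{avg1}\\
\Big|\E\int_0^\tau(m_i\cdot m_j)(P(X))\,dt-\mathbf 1_{i=j}F(\xi_j\cdot z)\,\E K_\tau\Big|\le C(\kappa r^{1+2\gamma}\E K_\tau+r^2).\label{avg2}
\end{gather}
\end{lemma}

\begin{proof}
Since $P$ is harmonic, \eqref{close} gives $dP(X)=(I+O(\kappa))dW+(e_3+O(\kappa))dK$. For \eqref{avg1}, assume that the integrals on the right are finite and apply It\^o's formula to $\psi(v(X))$, where $\psi(y)=\int_y^\infty(s-y)\omega(s)ds$.

Expand $m_i\cdot m_j$ into terms $e^{\mathrm i\zeta\cdot\hat x-\lambda y}$, with $\lambda=2^k+2^l$ and $\zeta=\pm2^k\xi_i\pm2^l\xi_j$. The coefficients are bounded by $Ca_ka_l$, where $a_k=2^{-k\gamma}\min(1,2^kr)$. Either $\zeta=0$ or $c\lambda\le|\zeta|\le\lambda$. In these two cases put, respectively,
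\[
\chi=\lambda^{-2}e^{-\lambda y},\qquad\chi=-\frac{e^{\mathrm i\zeta\cdot\hat x}}{2|\zeta|}\int_\R e^{-|\zeta||y-s|-\lambda|s|}ds .
\]
Then $\Delta\chi=e^{\mathrm i\zeta\cdot\hat x-\lambda y}$, and $\partial_y\chi=-\lambda^{-1}\mathbf 1_{\zeta=0}$ at $y=0$. Moreover, $\lambda^2|\chi|+\lambda|D\chi|+|D^2\chi|\le Ce^{-c\lambda y}$. Apply It\^o's formula to $\chi(P(X))$, and estimate the error by \eqref{avg1} with $\omega=e^{-c\lambda y}$. This gives
\[
\Big|\E\int_0^\tau e^{\mathrm i\zeta\cdot\hat X-\lambda v(X)}dt-\frac2\lambda\mathbf 1_{\zeta=0}\,\E K_\tau\Big|\le C\Big(\frac\kappa\lambda\E K_\tau+\frac1{\lambda^2}\Big).
\]
The errors add up to the right side of \eqref{avg2}, because $\lambda\ge2^{(k+l)/2}$ and, for $0<\gamma<1/2$,
\[
\sum a_k2^{-k/2}\le Cr^{1/2+\gamma},\qquad\sum a_k2^{-k}\le Cr .
\]
Terms with $\zeta=0$ occur only for $i=j$ and $k=l$. For each $k$ they sum to $4\cdot2^{-2k\gamma}\sin^2(2^{k-1}\xi_j\cdot z)e^{-\lambda y}$, and $2/\lambda=2^{-k}$. This yields $F(\xi_j\cdot z)$.
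\end{proof}

\begin{lemma}\label{lem:step}
There are $\eps\in(0,1/2]$, $\kappa>0$ and $c_0>0$ with the following property. Let a pair start from points satisfying \eqref{cone}, put $Z(t)=u(X'_t)-u(X_t)$, and suppose $r=|Z(0)|\in(0,1/2]$. Then $\tau=\inf\{t:|Z(t)-Z(0)|=\eps r\}$ is a.s.\ finite, and
\[
\E V(Z(\tau))-V(Z(0))\ge c_0(\E K_\tau+r^\theta).
\]
\end{lemma}

\begin{proof}
The process $Z$ is a martingale with $d\langle Z_i,Z_j\rangle=\kappa^2M_i\cdot M_j\,dt$. Use \eqref{mj} with $Z^0=Z(0)$. By Lemma~\ref{lem:cone}, the bounds \eqref{M1} and \eqref{M2} hold up to $\tau$. For $0<s\le1$ let
\[
\omega_s(y)=\min\{sr^{2\gamma},\ r^2y^{2\gamma-2}e^{-cy}\}.
\]
Then $\int y\,\omega_s\,dy\le Cr^2$. Splitting the integral at $y=rs^{-1/2}$ gives $\int\omega_s\,dy\le Cs^{\theta/2}r^{1+2\gamma}$.

Before $\tau$ we have $|D^2V(Z)-D^2V(Z^0)|\le C\eps r^{\theta-2}$, and hence
\[
\big|\partial_{ij}V(Z)M_i\cdot M_j-\partial_{ij}V(Z^0)(m_i\cdot m_j)(P(X))\big|\le Cr^{\theta-2}\omega_{\eps^\gamma}(v(X)).
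\]
Now use It\^o's formula, Lemmas~\ref{lem:dir} and~\ref{lem:avg}, and the identity $r^{\theta-2}r^{1+2\gamma}=1$:
\[
\E V(Z(\tau\wedge t))-V(Z^0)\ge\kappa^2\big[(c-C\kappa-C\eps^{\gamma\theta/2})\E K_{\tau\wedge t}-Cr^\theta\big].
\]
Fix $\eps$ so small that the inner bracket is at least $c/2$ for all $\kappa\le\eps$. The left side is bounded, so $\E K_\tau<\infty$. On the other hand,
\begin{equation}\label{Kinf}
K_t\ge\sup_{s\le t}(-W_s\cdot e_3)-X_0\cdot e_3-\sup|h|\longrightarrow\infty .
\end{equation}
Thus $\tau<\infty$ a.s., and the inequality holds with $\tau$ in place of $\tau\wedge t$.

Finally, by \eqref{M1} and \eqref{avg1} with $\omega=\omega_1$,
\[
\eps^2r^2=\E|Z(\tau)-Z^0|^2\le C\kappa^2(r^{1+2\gamma}\E K_\tau+r^2).
\]
So $\E K_\tau\ge(c\eps^2\kappa^{-2}-1)r^\theta$. For small $\kappa$ this absorbs the term $Cr^\theta$ and proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
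Fix $x_0\in D$ and a small $\eta>0$. Starting from $X_0=X'_0=x_0$, repeat the following step. If $|Z|<\eta$, first move $X'$ to
\[
X+\big(2\eta\xi_1,\ h(\hat X+2\eta\xi_1)-h(\hat X)\big)\in\bar D .
\]
This jump has size at most $C\eta$ and preserves \eqref{cone}. It gives $\eta\le|Z|\le3\eta$, so it increases $V(Z)$. Then run a pair up to the stopping time of Lemma~\ref{lem:step}. The laws of pairs form non-empty compact sets with closed graph in the starting points. They can therefore be selected measurably \cite[Section~12.1]{SV} and concatenated.

Let $J$ be the index of the first step which ends with $|Z|>1/2$, and let $\tau_*$ be its final time. After $\tau_*$ let the pair run without jumps. Since $V(Z)\le1$ up to $\tau_*$, summing Lemma~\ref{lem:step} over the steps gives
\[
c_0\,(\E K_{\tau_*}+\eta^\theta\,\E J)\le1 .
\]
This has two consequences. First, the total size of the jumps has expectation at most $C\eta^{1-\theta}/c_0$, which tends to $0$ with $\eta$. Second, by \eqref{Kinf} and Markov's inequality, $\PP(\tau_*\le T_0)\ge1/2$ for some $T_0$ independent of $\eta$.

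Apply \eqref{osc}, with the jumps included in the driving path of $X'$. It shows that the laws of $(W,X,K,X',K')$ are tight as $\eta\to0$, with continuous limits. Every limit is a pair started from $(x_0,x_0)$, and it satisfies
\[
\PP\Big(\sup_{t\le T_0}|u(X'_t)-u(X_t)|\ge1/2\Big)\ge1/2 .
\]
So uniqueness fails in $D$, and hence in $D\times\R^{d-3}$. With positive probability the two solutions separate before either leaves some large ball. Let $G$ be a bounded $C^{1,\gamma}$ domain which agrees with $D\times\R^{d-3}$ in a neighbourhood of that ball, and continue the solutions in $G$ after the exit time. Brownian scaling turns $T_0$ into $T$.

The law of $X$ is unique (\cite[Theorem~4.2]{BH}; see \cite[Remark~3.8]{BB}). By \eqref{occ1}, $W=\int\mathbf 1_G(X)dX$, so the law of $(X,W)$ is unique too. If one solution were a function of $W$, every solution would be the same function of $W$. This contradicts the non-uniqueness just proved.
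\end{proof}

\subsection{Loss of the rate for $\gamma=1/2$}

\begin{theorem}\label{thm:rate}
Let $d\ge2$, $T=3$ and $\sigma=I$. There are a bounded $C^{1,1/2}$ domain, a drift satisfying Assumption~\ref{as:int} and an initial law such that \eqref{mv} and \eqref{ps} have unique strong solutions, but
\[
N\,\E\sup_{t\le3}|X^{1,N}_t-X^1_t|^2\longrightarrow\infty .
\]
\end{theorem}

Let $\lambda_k=10^{4k}$ and $\Psi(w)=w+\sum_{k\ge1}\lambda_k^{-3/2}e^{\mathrm i\lambda_kw}$ for $\operatorname{Im}w\ge0$. Then $\Psi'\in C^{1/2}$ and $|\Psi'-1|\le1/99$. So $\Psi$ maps the half-plane conformally onto a $C^{1,1/2}$ graph domain $D$, with $|h|\le1$ and $\kappa_0\le1/98$. Write $H=\Psi^{-1}=u+\mathrm iv$. On $\partial D$ we have $v=0$ and $\partial_\nu u=0$. On the strip $1\le\lambda_k\operatorname{Im}w\le2$ the $k$-th term of $\Psi''$ dominates the others. Hence
\begin{equation}\label{H2}
|H''|^2\ge c\lambda_k\qquad\text{where }1\le\lambda_kv\le2 .
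\end{equation}
For $d>2$ we replace $D$ by $D\times\R^{d-2}$.

\begin{lemma}\label{lem:amp}
Fix $R>1$ and let $S=1\wedge\inf\{t:|W_t|=1\}$. For all sufficiently small $r>0$, every pair started from $x$ and $x+re_1$, with one of these points on $\partial D$, satisfies
\[
\PP\Big(\sup_{t\le S}|X'_t-X_t|\ge Rr/2\Big)\ge\frac1{4R}.
\]
\end{lemma}

\begin{proof}
The process $Z=u(X')-u(X)$ is a martingale with $d\langle Z\rangle=|H'(X')-H'(X)|^2dt$. By \eqref{cone}, the ratio $|Z|/|X'-X|$ lies in $[0.9,1.1]$. Let $\tau$ be the exit time of $Z/Z_0$ from $(1/2,R)$, so that $\E\langle Z\rangle_\tau\le CR^2r^2$.

Fix an integer $l$ and put $\omega_l=\sum_{k\le l}\lambda_k\mathbf 1_{[1/\lambda_k,2/\lambda_k]}$. For small $r$, Taylor's formula and \eqref{H2} give $d\langle Z\rangle\ge cr^2\omega_l(v(X))dt$ before $\tau$. So $\E\int_0^\tau\omega_l(v(X))dt\le CR^2$, with $C$ independent of $l$.

Let $\psi_l''=\omega_l$ and $\psi_l(0)=\psi_l'(0)=0$. For small $r$ we have $\psi_l(v(x))=0$. By It\^o's formula, $v(X)$ reaches a fixed level $y>0$ before $\tau$ with probability at most $CR^2/\psi_l(y)$. It\^o's formula for $v(X)^2$ shows that the mean time needed to reach $y$ is at most $2y^2$. Therefore
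\[
\PP(\tau>t)\le CR^2/\psi_l(y)+2y^2/t .
\]
Since $\psi_l(y)\to\infty$ as $l\to\infty$, we conclude that $\tau\to0$ in probability as $r\to0$, uniformly over the pairs considered. Optional stopping gives
\[
1\le\tfrac12+R\,\PP(\tau\le S,\ Z_\tau=RZ_0)+R\,\PP(\tau>S),
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $G$ be a bounded $C^{1,1/2}$ domain which agrees with $D$ in $B(0,50)$. Let the initial law be uniform on $B(5e_2,1)$, and take $\phi\in C_c^\infty(G;[0,1])$ non-constant on this ball. Let $X$ be reflected Brownian motion, which is a strong solution by Theorem~\ref{thm:ps}. Define
\[
m(t)=\E\phi(X_t),\qquad b(t,x,\mu)=(1-t)^+\Big|\int\phi\,d\mu-m(t)\Big|\,e_1 .
\]
Then $X$ solves \eqref{mv}. For any solution $Y$, Girsanov's theorem and Pinsker's inequality give
\[
|\E\phi(Y_t)-m(t)|^2\le C\int_0^t|\E\phi(Y_s)-m(s)|^2ds .
\]
So the drift of $Y$ vanishes and $Y=X$. The particle system is well posed by Theorem~\ref{thm:ps}.

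Suppose that the quantity in the theorem stays bounded along a subsequence, and put $\Theta_t=\int\phi\,d\hat\mu_{\bX^N_t}-m(t)$. By exchangeability, the empirical averages of $\phi$ and $\Delta\phi$ differ from their mean-field values by $O(N^{-1/2})$ in $L^2$. It\^o's formula then gives $\E|\Theta_t-\Theta_0|^2\le Ct/N$. For $s\le1/2$,
\[
r_N:=\int_0^1(1-t)|\Theta_t|\,dt\ge\frac12\Big(s|\Theta_0|-\int_0^s|\Theta_t-\Theta_0|\,dt\Big).
\]
The variable $\sqrt N\Theta_0$ has a non-degenerate Gaussian limit. Taking $s$ small, we see that $\liminf_N\PP(r_N\ge\eta/\sqrt N)\to1$ as $\eta\to0$. Also $r_N\to0$ in probability.

Consider the event
\[
\sup_{t\le1}|W^1_t|\le1,\qquad\sup_{1\le t\le2}|W^1_t-W^1_1|\le11,\qquad(W^1_2-W^1_1)\cdot e_2\le-10,
\]
which has a fixed positive probability. On it, neither $X^1$ nor $X^{1,N}$ meets the boundary before time $1$, and one of them meets it by time $2$, inside $B(0,20)$. At that moment their difference is $r_Ne_1$, and from then on the drift vanishes. By \eqref{osc} they stay in $B(0,50)$ for a further time $S$, so Lemma~\ref{lem:amp} applies conditionally. Along the subsequence we obtain
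\[
\liminf_N N\,\E\sup_{t\le3}|X^{1,N}_t-X^1_t|^2\ge cR,
\]
with $c$ independent of $R$. Since $R$ is arbitrary, this is a contradiction.
\end{proof}

\subsection{Degenerate noise}\label{sec:deg}

An elementary example shows that ellipticity cannot be dropped for any $\gamma<1$. Let $G$ agree near $0$ with $\{x_d>-|x_1|^{1+\gamma}\}$, and take $b=-e_d$, $\sigma=0$ and $X_0=0$. One solution is $X\equiv0$, $L_t=t$. Another slides along the boundary according to
\[
\dot K=\frac1{1+(1+\gamma)^2x_1^{2\gamma}},\qquad\dot x_1=(1+\gamma)x_1^\gamma\,\dot K .
\]
It leaves $0$ at once, because $x_1^{-\gamma}$ is integrable there. For general coefficients, $C^{1,1}$ is therefore the exact threshold in the H\"older scale.

\end{document}
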